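\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{isolemma}{Isotropic Basis Lemma}
\newtheorem*{loglemma}{Integrability Lemma}
\newtheorem*{vislemma}{Visibility Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Vol}{Vol}

\title{An elementary proof of the endpoint multilinear Kakeya estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Guth's endpoint multilinear Kakeya
estimate, with the sharp dependence on transversality. The algebraic topology
of the original proof is replaced by a good choice of basis for the space of
polynomials.
\end{abstract}

\maketitle

The multilinear Kakeya conjecture was posed by Bennett, Carbery, and Tao
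\cite{BCT}, who proved it away from the endpoint. Guth \cite{G} settled the
endpoint. Here we give a new proof of Guth's theorem, using only calculus and
linear algebra.

Like Guth's argument, ours is a form of Dvir's polynomial method \cite{Dv}.
Guth uses topology to find one polynomial whose zero set is large in many
places. We work with all the polynomials of degree at most $d$ at once. A basis
for them defines a map from $\R^n$ to a sphere. Every such map sends lines to
curves of length at most $\pi d$. For a well chosen basis, the map cannot be
nearly constant on a large set. The theorem comes from comparing these two
facts.

Throughout the paper $n \ge 2$. A cylinder of radius $r$ is the
$r$-neighborhood of a line in $\R^n$, and its direction is a unit vector
parallel to that line. A unit cylinder has radius 1. The main theorem of
\cite{G} is the following.

\begin{introtheorem}[Multilinear Kakeya estimate]
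For $1 \le j \le n$ and $1 \le a \le A(j)$, let $T_{j,a} \subset \R^n$ be a
unit cylinder with direction $v_{j,a}$. Suppose that
$|\det(v_{1,a_1}, \dots, v_{n,a_n})| \ge \theta > 0$ for all
$a_1, \dots, a_n$. Then
$$
\int_{\R^n} \Bigg[ \prod_{j=1}^n \sum_{a=1}^{A(j)} \chi_{T_{j,a}}
\Bigg]^{\frac{1}{n-1}}
\le C(n)\, \theta^{-\frac{1}{n-1}} \prod_{j=1}^n A(j)^{\frac{1}{n-1}}.
$$
\end{introtheorem}

The power of $\theta$ is sharp. Take unit vectors $v_1, \dots, v_n$ with
determinant $\theta$. For large $R$, the parallelepiped spanned by the vectors
$R v_j$ has volume $\theta R^n$, and for each $j$ it can be covered by about
$\theta R^{n-1}$ unit cylinders with direction $v_j$.

With no extra work, our argument gives the stronger form of the estimate due to
Bourgain and Guth \cite{BG}, in which the directions are arbitrary.

\begin{introtheorem}
For $1 \le j \le n$ and $1 \le a \le A(j)$, let $T_{j,a} \subset \R^n$ be any
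unit cylinder, with direction $v_{j,a}$. Then
$$
\int_{\R^n} \Bigg[ \sum_{a_1, \dots, a_n}
|\det(v_{1,a_1}, \dots, v_{n,a_n})| \prod_{j=1}^n \chi_{T_{j,a_j}}
\Bigg]^{\frac{1}{n-1}}
\le C(n) \prod_{j=1}^n A(j)^{\frac{1}{n-1}}.
$$
\end{introtheorem}

Theorem 1 follows by bounding each determinant from below by $\theta$.

The hard step in \cite{G} is the construction of an algebraic hypersurface with
large ``visibility'' in many cubes. It uses cup products and
Lusternik--Schnirelmann theory. Carbery and Valdimarsson \cite{CV} reduced the
topology to the Borsuk--Ulam theorem. Both proofs also need to mollify over the
space of polynomials, to approximate convex bodies by ellipsoids, and to color
a net in the space of ellipsoids. None of these steps appears below. Guth's
later short proof \cite{G2} is elementary, but it loses an $\epsilon$ power of
the scale.

Very recently, He and Jian \cite{HJ} and, independently, Brazitikos and Carbery
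\cite{BC} proved endpoint estimates by optimal transport. The argument of
\cite{HJ} adapts one of Serre \cite{S}. It is short once one grants Brenier's
theorem and McCann's change of variables formula, and, unlike ours, it applies
to $C^2$ curves. However, the determinant enters it squared, through the
inequality $\det(v_1, \dots, v_n)^2 \det H \le \prod_j H v_j \cdot v_j$ for the
Hessian $H$ of a convex function. It therefore gives $\theta^{-2/(n-1)}$ in
place of the sharp factor in Theorem 1. We know \cite{BC} through the account
in \cite{HJ}, which reports that the weighted estimate for curves in \cite{BC}
has the same square, and that for curves the square cannot be removed.

Several of our ingredients are borrowed. The outline of the proof (a cylinder
estimate, a visibility bound, and H\"older's inequality) is Guth's, and
Section 4 follows \cite{G}, \cite{BG}, and \cite{CV}. The basis in Section 1 is
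an approximate version of the radial isotropic position of Barthe \cite{Ba} and
Forster \cite{F}. The functional that produces it is known in statistics from
Tyler's estimator \cite{T}, and in complex geometry from Donaldson's
$\nu$-balanced metrics \cite{Do}. The length bound in Section 2 is Crofton's
argument, which Edelman and Kostlan \cite{EK} used to count the real zeros of
random polynomials. The new point, which we have not found elsewhere, is that
isotropic position implies a visibility bound (Section 3). We prove everything
that we use.

We write $X \lesssim Y$ if $X \le C(n) Y$ for a constant depending only on $n$.

\section{The isotropic basis lemma}

Fix an integer $d \ge 1$, and let $N = \binom{n+d}{n} \ge d^n / n!$. Let
$m(x) \in \R^N$ be the vector whose entries are the monomials of degree at most
$d$ in $x \in \R^n$. One entry is 1, so $m(x)$ never vanishes. For an
invertible $N \times N$ matrix $B$, the entries of $B m(x)$ form a basis for
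the polynomials of degree at most $d$, and
$$
u(x) = \frac{B m(x)}{|B m(x)|}
$$
is a smooth map from $\R^n$ to the unit sphere of $\R^N$. We call $u$ a
\emph{basis map} of degree $d$.

The following lemma takes the place of the polynomial ham sandwich theorem. It
says that we can make $u$ spread a given measure over all $N$ dimensions.

\begin{isolemma}
Let $f$ be a bounded, compactly supported probability density on $\R^n$. For
every $d \ge 1$, there is a basis map $u$ of degree $d$ such that
$$
\int (u(x) \cdot e)^2 f(x) \, dx \le \frac{5}{N}
\quad \textrm{for every unit vector } e \in \R^N.
$$
\end{isolemma}

\begin{proof}
For invertible $B$, define
$$
\Phi(B) = \int \log |B m(x)| \, f(x) \, dx - \frac{1}{N} \log |\det B|.
$$
We first check that $\Phi$ is bounded below. The monomials are linearly
independent, so the vectors $m(x)$ span $\R^N$. Hence
$\Delta(x_1, \dots, x_N) = \det(m(x_1), \dots, m(x_N))$ is a non-zero
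polynomial on $(\R^n)^N$. By Hadamard's inequality,
$$
|\det B| \, |\Delta(x_1, \dots, x_N)| \le \prod_{i=1}^N |B m(x_i)|.
$$
Take logarithms and integrate against $f(x_1) \cdots f(x_N)$. This gives
$$
N \Phi(B) \ge \int \log |\Delta| \, f(x_1) \cdots f(x_N) \, dx_1 \cdots dx_N.
$$
The right side does not depend on $B$. It is finite because the logarithm of a
non-zero polynomial is locally integrable (see below).

Now choose $B$ with $\Phi(B) \le \inf \Phi + 1/N$, and let $u$ be its basis
map. Given a unit vector $e$, let $L w = w - \frac12 (w \cdot e) e$. Then
$\det L = \frac12$ and $|L w|^2 = |w|^2 - \frac34 (w \cdot e)^2$. Therefore
$$
-\frac1N \le \Phi(LB) - \Phi(B)
= \frac12 \int \log \Big( 1 - \frac34 (u \cdot e)^2 \Big) f + \frac{\log 2}{N}
\le -\frac38 \int (u \cdot e)^2 f + \frac{\log 2}{N}.
$$
Since $\frac83 (1 + \log 2) < 5$, the lemma follows.
\end{proof}

Here is the standard fact that we used.

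\begin{loglemma}
If $q$ is a non-zero polynomial on $\R^k$, then $\log |q|$ is locally
integrable.
\end{loglemma}

\begin{proof}
Only the negative part $\log^- |q| = \max(0, -\log |q|)$ is in question. We
induct on $k$, the case $k = 0$ being trivial. Write
$q(y,t) = q_0(y) t^r + \cdots$, where $y \in \R^{k-1}$ and the leading
coefficient $q_0$ is a non-zero polynomial. For almost every $y$, we can factor
$q(y,t) = q_0(y) \prod_{i=1}^r (t - z_i)$ with $z_i \in \mathbb{C}$. Since
$\int_\R \log^- |t - z| \, dt \le 2$ for every $z \in \mathbb{C}$,
$$
\int_{-R}^R \log^- |q(y,t)| \, dt \le 2R \log^- |q_0(y)| + 2r.
$$
The right side is locally integrable in $y$ by induction.
\end{proof}

\section{Directed length}

We write $\partial_v u(x) = \frac{d}{dt} u(x + tv) |_{t=0}$. The next lemma is
the only place where we use the degree of a polynomial to count its zeros.

\begin{lemma}\label{length}
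If $u$ is a basis map of degree $d$, then for all $x, v \in \R^n$,
$$
\int_\R |\partial_v u(x + tv)| \, dt \le \pi d.
$$
\end{lemma}

\begin{proof}
Let $g$ be a standard Gaussian vector in $\R^N$. If two unit vectors $w, w'$
make an angle $\alpha$, then $g \cdot w$ and $g \cdot w'$ have opposite signs
with probability $\alpha / \pi \ge |w - w'| / \pi$. (Project $g$ to a plane
containing $w$ and $w'$.)

Take $t_0 < \dots < t_k$, and put $w_i = u(x + t_i v)$. The number
$g \cdot w_i$ has the same sign as the value at $t_i$ of
$t \mapsto g \cdot B m(x + tv)$, which is a polynomial of degree at most $d$.
So for every $g$, there are at most $d$ indices $i$ for which $g \cdot w_{i-1}$
and $g \cdot w_i$ have opposite signs. Taking expectations, we get
$\sum_i |w_i - w_{i-1}| \le \pi d$. The integral in the lemma is the supremum
of these sums.
\end{proof}

From now on, a cube means a closed cube $Q$ of the unit lattice in $\R^n$, and
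$3Q$ is the concentric cube of side 3. Given a basis map $u$, we define the
\emph{directed length} of $v \in \R^n$ at $Q$ by
$$
\|v\|_Q = |v| + \int_{3Q} |\partial_v u(x)| \, dx.
$$
Since $\partial_v u$ is linear in $v$, this is a norm on $\R^n$. It plays the
role of the directed volume in \cite{G}.

\begin{lemma}[Cylinder estimate]\label{cyl}
Let $u$ be a basis map of degree $d$, let $\cQ$ be a finite set of cubes, and
let $T$ be a unit cylinder with direction $v$. Then
$$
\sum_{Q \in \cQ, \; Q \cap T \ne \emptyset} \|v\|_Q \lesssim \# \cQ + d.
$$
\end{lemma}

\begin{proof}
The terms $|v| = 1$ contribute at most $\# \cQ$. If $Q$ meets $T$, then $3Q$
lies in the coaxial cylinder $\tilde T$ of radius $1 + 2 \sqrt n$. Almost every
point lies in at most $3^n$ of the sets $3Q$. So the integrals contribute at
most $3^n \int_{\tilde T} |\partial_v u|$. This is $\lesssim d$ by Fubini's
theorem and Lemma \ref{length}, applied to the lines parallel to $v$.
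\end{proof}

\section{The visibility lemma}

The cylinder estimate bounds directed lengths from above, for every basis map.
We now bound them from below, for an isotropic one. The idea is that if
$\|h\|_Q$ is small, then $u(x+h)$ is usually close to $u(x)$. Isotropy does not
allow this to happen for a large set of vectors $h$.

\begin{vislemma}
Let $\cQ$ be a finite set of cubes, with weights $M(Q) > 0$ that sum to 1. For
every $d \ge 1$, there is a basis map $u$ of degree $d$ such that
\begin{equation}\label{vis}
d^n M(Q) \, |\det(v_1, \dots, v_n)| \lesssim \prod_{j=1}^n \|v_j\|_Q
\end{equation}
for all $Q \in \cQ$ and all $v_1, \dots, v_n \in \R^n$.
\end{vislemma}

\begin{proof}
Apply the isotropic basis lemma to
$f = 3^{-n} \sum_{Q \in \cQ} M(Q) \chi_{3Q}$. The resulting map $u$ obeys
\begin{equation}\label{local}
\int_{3Q} (u(y) \cdot e)^2 \, dy \lesssim \frac{1}{d^n M(Q)}
\end{equation}
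for every $Q \in \cQ$ and every unit vector $e \in \R^N$.

Fix $Q \in \cQ$, and let $K = \{ h \in \R^n : \|h\|_Q \le \frac12 \}$. If
$h \in K$, then $|h| \le \frac12$, so $Q + th \subset 3Q$ for $0 \le t \le 1$.
Hence
$$
\int_Q |u(x+h) - u(x)| \, dx
\le \int_0^1 \int_Q |\partial_h u(x + th)| \, dx \, dt
\le \|h\|_Q \le \frac12.
$$
Unit vectors $w, w'$ at distance $s$ satisfy $(w \cdot w')^2 \ge 1 - s$. This
is trivial for $s > 1$, and for $s \le 1$ we have
$(w \cdot w')^2 = (1 - s^2/2)^2 \ge 1 - s^2 \ge 1 - s$. Therefore
$$
\int_Q (u(x+h) \cdot u(x))^2 \, dx \ge \frac12
\quad \textrm{for every } h \in K.
$$
Integrate over $h \in K$, substitute $y = x + h$, and use \eqref{local} with
$e = u(x)$:
\begin{equation}\label{vol}
\frac12 \Vol(K) \le \int_Q \int_{3Q} (u(y) \cdot u(x))^2 \, dy \, dx
\lesssim \frac{1}{d^n M(Q)}.
\end{equation}

To prove \eqref{vis}, we may assume that the $v_j$ are non-zero. By the
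triangle inequality, $K$ contains every vector $\sum_j t_j v_j$ with
$|t_j| \le (2n \|v_j\|_Q)^{-1}$. So
$$
\Vol(K) \ge n^{-n} \, |\det(v_1, \dots, v_n)| \prod_{j=1}^n \|v_j\|_Q^{-1}.
$$
Together with \eqref{vol}, this gives \eqref{vis}.
\end{proof}

The number $\Vol(K)^{-1}$ is the analogue of Guth's visibility. In the
topological proofs, the sets to be bisected depend on the shape of $K$, which
depends in turn on the polynomial being constructed. That is why those proofs
must keep track of all ellipsoids. The estimate \eqref{local} makes no
reference to a shape, so it applies to whichever $K$ occurs.

\section{Multilinear Kakeya estimates}

\begin{proof}[Proof of Theorem 2]
For each cube $Q$, let
$$
F(Q) = \sum |\det(v_{1,a_1}, \dots, v_{n,a_n})|,
$$
where the sum runs over the tuples $(a_1, \dots, a_n)$ for which every
$T_{j,a_j}$ meets $Q$. Let $\cQ$ be the set of cubes with $F(Q) > 0$. Each of
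these cubes meets two non-parallel cylinders from our finite collection, so
$\cQ$ is finite. The integral in Theorem 2 is at most
$$
S = \sum_{Q \in \cQ} F(Q)^{\frac{1}{n-1}},
$$
and we may assume that $\cQ$ is not empty.

Apply the visibility lemma with $M(Q) = F(Q)^{\frac{1}{n-1}} / S$ and
$d = \# \cQ$. Using the resulting directed lengths, define
$$
G_j(Q) = \sum_{a \, : \, T_{j,a} \cap Q \ne \emptyset} \|v_{j,a}\|_Q.
$$
Summing \eqref{vis} over the tuples in the definition of $F(Q)$, we get
\begin{equation}\label{lower}
d^n S^{-1} F(Q)^{\frac{n}{n-1}} = d^n M(Q) F(Q) \lesssim \prod_{j=1}^n G_j(Q).
\end{equation}
Summing the cylinder estimate over the cylinders $T_{j,a}$ with $j$ fixed, we
get
\begin{equation}\label{upper}
\sum_{Q \in \cQ} G_j(Q) \lesssim d \, A(j).
\end{equation}
Now take the $n$th root of \eqref{lower} and sum over $Q \in \cQ$. By
H\"older's inequality and \eqref{upper},
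$$
d \, S^{\frac{n-1}{n}}
\lesssim \sum_{Q \in \cQ} \prod_{j=1}^n G_j(Q)^{\frac1n}
\le \prod_{j=1}^n \Big( \sum_{Q \in \cQ} G_j(Q) \Big)^{\frac1n}
\lesssim d \prod_{j=1}^n A(j)^{\frac1n}.
$$
The degree cancels, and $S \lesssim \prod_j A(j)^{\frac{1}{n-1}}$. This proves
Theorem 2, and with it Theorem~1.
\end{proof}

\begin{thebibliography}{BCT}

\bibitem[Ba]{Ba} F. Barthe, On a reverse form of the Brascamp--Lieb inequality,
\emph{Invent. Math.} 134 (1998), 335--361.

\bibitem[BCT]{BCT} J. Bennett, A. Carbery, and T. Tao, On the multilinear
restriction and Kakeya conjectures, \emph{Acta Math.} 196 (2006), 261--302.

\bibitem[BG]{BG} J. Bourgain and L. Guth, Bounds on oscillatory integral
operators based on multilinear estimates, \emph{Geom. Funct. Anal.} 21 (2011),
1239--1295.

\bibitem[BC]{BC} S. Brazitikos and A. Carbery, Factorisation, Brascamp--Lieb
and multilinear Kakeya via optimal mass transport, arXiv:2612.38910 (2026).

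\bibitem[CV]{CV} A. Carbery and S. I. Valdimarsson, The endpoint multilinear
Kakeya theorem via the Borsuk--Ulam theorem, \emph{J. Funct. Anal.} 264 (2013),
1643--1663.

\bibitem[Do]{Do} S. K. Donaldson, Some numerical results in complex
differential geometry, \emph{Pure Appl. Math. Q.} 5 (2009), 571--618.

\bibitem[Dv]{Dv} Z. Dvir, On the size of Kakeya sets in finite fields,
\emph{J. Amer. Math. Soc.} 22 (2009), 1093--1097.

\bibitem[EK]{EK} A. Edelman and E. Kostlan, How many zeros of a random
polynomial are real?, \emph{Bull. Amer. Math. Soc.} 32 (1995), 1--37.

\bibitem[F]{F} J. Forster, A linear lower bound on the unbounded error
probabilistic communication complexity, \emph{J. Comput. System Sci.} 65
(2002), 612--625.

\bibitem[G]{G} L. Guth, The endpoint case of the Bennett--Carbery--Tao
multilinear Kakeya conjecture, \emph{Acta Math.} 205 (2010), 263--286.

\bibitem[G2]{G2} L. Guth, A short proof of the multilinear Kakeya inequality,
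\emph{Math. Proc. Cambridge Philos. Soc.} 158 (2015), 147--153.

\bibitem[HJ]{HJ} Y. He and C. Jian, Endpoint curved Kakeya--Brascamp--Lieb
inequalities and low regularity, arXiv:2612.20799 (2026).

\bibitem[S]{S} D. Serre, Divergence-free positive symmetric tensors and fluid
dynamics, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018),
1209--1234.

\bibitem[T]{T} D. E. Tyler, A distribution-free $M$-estimator of multivariate
scatter, \emph{Ann. Statist.} 15 (1987), 234--251.

\end{thebibliography}

\end{document}
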